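\documentclass[11pt]{amsart}

\title{The Higher Dehn--Sydler--Jessen and Hadwiger Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\tPt}{\widetilde{Pt}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trdeg}{trdeg}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
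\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\begin{document}

\begin{abstract}
We disprove the higher Dehn--Sydler--Jessen conjecture and the higher Hadwiger conjecture in every Euclidean dimension $n\geq 2$. For the first we construct a new invariant of scissors congruence $K$-theory with values in K\"ahler differentials, which together with the volume computes $K_2$ of the plane. We also prove that the higher Hadwiger conjecture is true on $K_1$ in every dimension, and determine exactly when it holds in the plane over a subfield of $\R$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Dehn, Sydler and Jessen says that the volume and the Dehn invariant classify polyhedra in $E^3$ up to cutting and pasting \cite{Syd,Jes}. If the pieces may only be translated, then the Hadwiger invariants play the same role, in every dimension \cite{JT,Sah}. Both theorems describe the bottom homotopy group of one of Zakharevich's scissors congruence $K$-theory spectra \cite{Zak}. We write $K(\cE^n)$ for the spectrum of polytopes in $E^n$ under all isometries, and $K(\cT^n)$ for the spectrum of polytopes under translations. Their higher homotopy groups govern the homology of the groups of cut-and-paste automorphisms of a polytope \cite{KLMMS}.

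Klang, Kuijper, Malkiewich, Mehrle and Wittich recently lifted the Dehn invariant to these spectra \cite{KKMMW}. Composing their lift with the volume trace of \cite{BGMMZ} gives homomorphisms
\begin{align}
K_m(\cE^n)&\to \bigoplus_{0\leq c\leq n}\ \bigoplus_{i+j=m} H_i(I(E^{n-c});\R)\otimes \widetilde K_j(S^{c-1}),\label{dsj}\\
K_m(\cT^n)&\to \bigoplus_{0\leq r\leq n}\ \bigoplus_{U_r\subsetneq\cdots\subsetneq U_n=\R^n} H_m(U_r;\R).\label{had}
\end{align}
Here $I(E^{n-c})$ is the isometry group, $\widetilde K_j(S^{c-1})$ is reduced spherical scissors congruence $K$-theory, and $U_i$ is a linear subspace of dimension $i$. The \emph{higher Dehn--Sydler--Jessen conjecture} \cite[Conjecture C]{KKMMW} asserts, in the Euclidean case, that \eqref{dsj} is injective. The \emph{higher Hadwiger conjecture} \cite[\S 11.3]{KKMMW} asserts that \eqref{had} is injective. Both are true for $n=1$ by work of Lemann \cite{Lem}.

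In this paper we show that both conjectures are false in every dimension $n\geq 2$, and we prove parts of them that survive. It is useful to allow polytopes with coordinates in a subfield $F\subseteq\R$, which we indicate by a subscript. Let $\Omega^m_F$ denote the K\"ahler $m$-forms of $F$ over $\Q$. For each even $m$ we construct a \emph{K\"ahler invariant}
\[ \kappa\colon K_m(\cE^n_F)\to\Omega^m_F. \]

\begin{lettertheorem}\label{thmA}
Let $n\geq 2$.
\begin{enumerate}[(i)]
\item The kernel of \eqref{dsj} contains a direct summand of $K_2(\cE^n)$ that $\kappa$ maps isomorphically onto $\Omega^2_\R$.
\item If $n\geq 3$ and $m\geq2$ is even, then $\kappa$ maps the kernel of \eqref{dsj} onto $\Omega^m_\R$.
\end{enumerate}
In particular, the higher Dehn--Sydler--Jessen conjecture is false for $E^n$.
\end{lettertheorem}

In the first case where the conjecture fails, $\kappa$ is the only invariant that is missing. Let $\beta_F$ be the kernel of the map
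\[ F\otimes_\Z SO_2(F)\to\Omega^1_F,\qquad \ell\otimes(a+bi)\mapsto \ell\,(a\,db-b\,da). \]
Jessen proved that $\beta_\R$ is the group of Dehn invariants of polyhedra in $E^3$ \cite{Jes}.

\begin{lettertheorem}\label{thmB}
For every subfield $F\subseteq\R$, the volume and $\kappa$ give an isomorphism
\[ K_2(\cE^2_F)\cong \Lambda^2_F\,\beta_F\ \oplus\ \Omega^2_F. \]
The map \eqref{dsj} is injective on $K_m(\cE^2_F)$ for all $m$ if and only if $\trdeg_\Q F\leq 1$.
\end{lettertheorem}

The higher Hadwiger invariant does better in low degrees.

\begin{lettertheorem}\label{thmC}
For every $n\geq1$ and every subfield $F\subseteq\R$, the higher Hadwiger invariant \eqref{had} is injective on $K_1(\cT^n_F)$.
\end{lettertheorem}

By \cite{KLMMS}, $K_1(\cT^n)$ is the abelianization of the group of piecewise translations of an $n$-dimensional polytope. So Theorem~\ref{thmC} extends to all dimensions the theorem that the Sah--Arnoux--Fathi invariant detects the abelianization of the group of interval exchanges. In higher degrees the conjecture fails.

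\begin{lettertheorem}\label{thmD}
Let $F\subseteq\R$ be a subfield.
\begin{enumerate}[(i)]
\item The map \eqref{had} is injective on $K_m(\cT^2_F)$ if and only if $m\leq 3$ or $\trdeg_\Q F\leq 2$.
\item If $n\geq 2$, $m\geq 9n-14$ and $\trdeg_\Q F\geq 3$, then it is not injective on $K_m(\cT^n_F)$.
\end{enumerate}
In particular, the higher Hadwiger conjecture is false in every dimension $n\geq2$.
\end{lettertheorem}

The proofs rest on Malkiewich's description of the $K$-groups as group homology \cite{Mal}, and on Dupont's decomposition of this homology into weights \cite{Dup82}. The resulting formula for $K_*(\cE^2)$ in terms of the homology of $O(2)$ is due to Kupers, Lemann, Malkiewich, Miller and Sroka, see \cite[\S1.1]{KLMMS}. It is reported in \cite{KKMMW} that Holley has shown $K_2(\cE^2)$ to be infinite, and that Liu and Malkiewich have shown the volume to be injective on the weight-two part of $K_*(\cE^2)$. We need the second fact and include a proof. The counterexample lies in weight four. K\"ahler differentials entered scissors congruence through \cite{Jes} and \cite{DS}.

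Theorem~\ref{thmD} comes from an unexpected link with algebraic combinatorics. We show that in the plane, the higher Hadwiger conjecture is equivalent to part of the statement that the ideal of the big diagonal is generated by alternating polynomials, in $\trdeg_\Q F$ sets of variables. For two sets of variables this is a theorem of Haiman \cite{Hai}. Counterexamples to Haiman's conjectures in more variables have recently been given by Ercan \cite{Erc}, and we claim no novelty for the failure of this statement. We need a failure of one particular symmetry type, which we prove directly.

We do not address degree zero, or the hyperbolic and spherical cases. We also leave open the injectivity of \eqref{had} for $n\geq3$ and $2\leq m<9n-14$.

\subsection*{AI Declaration}
This paper, including its proofs, was produced by an AI system.

\section{The weight decomposition}

In this section we translate both conjectures into multilinear algebra. Fix $F\subseteq\R$ and $n\geq1$. Let $V=F^n$, $O_n=O_n(F)$ and $G=V\rtimes O_n$. All groups are discrete. Tensor, exterior and symmetric powers are taken over $\Q$ unless indicated, and $M^t$ is the module $M$ twisted by the determinant. We will often use that $F$ is a filtered union of smooth finitely generated $\Q$-algebras.

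\subsection{The invariants on homology}
Let $\Pt(V)$ be the abelian group generated by the $n$-dimensional polytopes with vertices in $V$, modulo subdivision, with the action $g[P]=[gP]$. Then
\[ K_m(\cE^n_F)\cong H_m(G;\Pt(V)),\qquad K_m(\cT^n_F)\cong H_m(V;\Pt(V)). \]
For $F=\R$ this is \cite[Theorem 1.6]{Mal}. For other fields see \cite[\S11.1]{KKMMW}, or take it as the definition.

Under these isomorphisms the invariants are induced by maps of coefficients \cite[\S\S10--11]{KKMMW}. The volume trace is induced by the volume $\Pt(V)\to\R$. The map \eqref{dsj} is induced by
\begin{equation}\label{dehncoeff}
\Pt(V)\to\bigoplus_{A}\R\otimes_\Z\tPt(A^\perp),
\end{equation}
where $A$ ranges over affine subspaces and $\tPt$ is the reduced spherical polytope group. This map sends a polytope to the sum over its faces of the volume tensored with the link. Finally, for a flag $\mathbf U=(U_r\subsetneq\cdots\subsetneq U_n)$, taking the signed facets parallel to $U_{n-1}$, then their signed facets parallel to $U_{n-2}$, and so on, defines
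\[ \partial_{\mathbf U}\colon\Pt(V)\to\bigoplus_{A\parallel U_r}\Pt(A). \]
By Shapiro's lemma this induces a map to $H_m(U_r;\Pt(U_r))$. Composing with the volume on $U_r$ gives the $\mathbf U$-component of \eqref{had}.

Dilation by $2$ acts on all of these homology groups. It multiplies $r$-dimensional volumes by $2^r$, and with this convention it commutes with all of the above maps. We call its generalized eigenspace of eigenvalue $2^q$ the part of \emph{weight} $q$.

\subsection{The Tits complex with coefficients}
\begin{definition}
Let $\Phi$ be a functor from the poset of linear subspaces of $V$ to $\Q$-vector spaces. Set
\[ C_j(\Phi;V)=\bigoplus_{U^0\subsetneq\cdots\subsetneq U^j=V}\Phi(U^0),\qquad h^r(\Phi;V)=H_{n-r}(C_\bullet(\Phi;V)), \]
where the differential is the alternating sum of the maps that delete one of $U^0,\dots,U^{j-1}$. We allow $U^0=0$, and often write $h^r(\Phi)$.
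\end{definition}

The groups $h^r$ commute with filtered colimits, and a short exact sequence of functors gives a long exact sequence in which the connecting map raises $r$. We also have:
\begin{enumerate}[(a)]
\item $h^n(\Phi)=\Phi(V)/\sum_H\operatorname{im}\Phi(H)$, where $H$ ranges over hyperplanes.
\item If $\Phi$ vanishes in dimensions below $r$, then $C_j=0$ for $j>n-r$. So $h^s(\Phi)=0$ for $s<r$, and $h^r(\Phi)$ is a subgroup of $\bigoplus_{\mathbf U}\Phi(U_r)$.
\item Suppose $\Phi$ is constant on the subspaces containing a fixed $W\neq V$, and zero on the others. Then $C_\bullet$ is acyclic, because the poset of proper subspaces containing $W$ has a least element.
\end{enumerate}

The following is Dupont's calculation \cite{Dup82}. We recall the proof because we need its ingredients.

\begin{proposition}\label{weights}
We have $K_m(\cT^n_F)\cong\bigoplus_{r=1}^n h^r(\Lambda^{m+r})$, where the $r$th summand is the part of weight $m+r$. This is $O_n$-equivariant after twisting the right-hand side by the determinant.
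\end{proposition}

\begin{proof}
Let $D_j$ be the free abelian group on flags $A^0\subsetneq\cdots\subsetneq A^j=V$ of nonempty affine subspaces, with differential as above. By the Solomon--Tits theorem \cite[Corollary 2.11]{Dup01}, the homology of $D_\bullet$ is $\Pt(V)^t$, concentrated in degree $n$. The isomorphism sends a simplex to the signed sum of the flags spanned by its faces.

By Shapiro's lemma, $H_q(V;D_\bullet)=C_\bullet(\Lambda^q;V)$ for $q>0$, and $H_0(V;D_\bullet)$ is acyclic by the argument in (c). The $q$th row of the hyperhomology spectral sequence has weight $q$. So the spectral sequence degenerates at $E^2$ and its filtration splits. The term $r=0$ vanishes by (b) and (c).
\end{proof}

\subsection{The invariants in terms of weights}
For an $F$-vector space $U$, define the natural map
\[ \nu\colon\Lambda^{m+r}U\to\Lambda^mU\otimes\Lambda^r_FU,\qquad v_1\wedge\cdots\wedge v_{m+r}\mapsto\sum_{|S|=m}\epsilon(S)\,v_S\otimes v_{S^c}, \]
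where $v_S$ is the wedge of the $v_i$ with $i\in S$ and $\epsilon(S)$ is the sign of the shuffle. When $U=V$ and $r=n$, we identify $\Lambda^n_FV$ with $F$.

The inclusion of $D_0=\Z$ into $D_\bullet$ induces edge maps
\[ e\colon H_{n+m}(G;\Q^t)\to K_m(\cE^n_F),\qquad e\colon\Lambda^{n+m}V\to K_m(\cT^n_F). \]
The second is the projection onto $h^n(\Lambda^{n+m})$.

\begin{lemma}\label{cap}
Up to sign, the composite of $e$ with the volume is the cap product with a class $\alpha\in H^n(G;F^t)$ whose restriction to $V$ is $\det\colon\Lambda^nV\to F$. On $\Lambda^{n+m}V$ this composite is $\pm\nu$.
\end{lemma}

\begin{proof}
Up to sign, $e$ is the cap product with the class of the extension
\[ 0\to\Pt(V)^t\to D_n\to\cdots\to D_0\to 0. \]
By the description of the Solomon--Tits isomorphism, this class is represented by the cocycle that sends $(g_0,\dots,g_n)$ to the oriented simplex with vertices $g_i(0)$. Taking volumes gives $\alpha$. The cycle $v_1\wedge\cdots\wedge v_n$ is a signed sum of $n!$ simplices that triangulate the parallelepiped on the $v_i$, so $\alpha$ restricts to $\det$. The last claim holds because the coproduct on $H_*(V;\Q)=\Lambda^*V$ is the shuffle coproduct.
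\end{proof}

\begin{proposition}\label{hadkernel}
The kernel of \eqref{had} on $K_m(\cT^n_F)$ is
\[ \bigoplus_{r=2}^n\ker\left(\nu_*\colon h^r(\Lambda^{m+r})\to h^r(\Lambda^m\otimes\Lambda^r_F)\right). \]
The summand $r=n$ is $\ker\nu/\sum_H\Lambda^{n+m}H$.
\end{proposition}

\begin{proof}
The target $H_m(U_r;\R)$ has weight $m+r$, so it only sees the $r$th summand in Proposition~\ref{weights}. The map $\partial_{\mathbf U}$ is induced by a chain map on $D_\bullet$. This chain map deletes the last $n-r$ terms of a flag if its last $n-r+1$ terms are parallel to $\mathbf U$, and is zero otherwise. It therefore sends a cycle in $C_{n-r}(\Lambda^{m+r};V)$ to the class of its $\mathbf U$-component in $h^r(\Lambda^{m+r};U_r)$. By Lemma~\ref{cap}, the volume then applies $\pm\nu$ to this component. By (b), the result vanishes for every $\mathbf U$ exactly when $\nu_*$ kills the cycle.

For $r=1$ the natural transformation $\nu$ is split injective, so there is no kernel. The last claim follows from (a).
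\end{proof}

\begin{proposition}\label{top}
The weights of $K_m(\cE^n_F)$ are at most $n+m$, and the summand of weight $n+m$ is
\[ K_m(\cE^n_F)^{(n+m)}=H_0\bigl(O_n;(\Lambda^{n+m}V)^t\bigr). \]
On this summand the components of \eqref{dsj} with $c>0$ vanish. The component with $c=0$ factors through the map to $H_0(O_n;\Lambda^mV)\otimes F$ induced by $\nu$.
\end{proposition}

\begin{proof}
Consider the Hochschild--Serre spectral sequence $H_p(O_n;K_s(\cT^n_F))\Rightarrow K_{p+s}(\cE^n_F)$. Its $s$th row has weights at most $n+s$. So weight $n+m$ occurs in total degree $m$ only in $H_0(O_n;h^n(\Lambda^{n+m})^t)$, and no differential hits it. The reflection in a hyperplane $H$ acts on $(\Lambda^{n+m}H)^t$ by $-1$, so (a) gives the formula.

These classes come from classes of weight $n+m$ in $H_m(V;\Pt(V))$. The summands of \eqref{dehncoeff} with $\dim A=n-c$ have $m$th $V$-homology $\bigoplus_U\Lambda^mU\otimes\R\otimes_\Z\tPt(U^\perp)$, which has weight $n+m-c$. So the components with $c>0$ vanish. The last claim follows from Lemma~\ref{cap}.
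\end{proof}

\section{The homology of the rotation group}

In this section $V=F^2$ and $T=SO_2(F)$. We study $H_*(T;\Lambda^qV)$ by viewing it as Koszul homology along the diagonal of a product of symmetric powers. We begin with a standard lemma.

\begin{lemma}\label{koszul}
Let $C$ be a noetherian ring, $N$ a free $C$-module, and $\iota\colon N\to C$ a linear form. Suppose its image $\fd$ is generated by a regular sequence at each prime containing it. Then reduction modulo $\fd$ maps the homology of the Koszul complex $(\Lambda^*_CN,\iota)$ injectively to $\Lambda^*_{C/\fd}(N/\fd N)$. The image is the exterior algebra on $\ker(N/\fd N\to\fd/\fd^2)$.
\end{lemma}

\begin{proof}
We may localize at a prime containing $\fd$. Then $N=C^s\oplus N'$, where the basis of $C^s$ maps to a regular sequence generating $\fd$ and $\iota(N')=0$. The complex is the tensor product of $\Lambda^*_CN'$ with a resolution of $C/\fd$.
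\end{proof}

We extend scalars from $\Q$ to $\Q(i)$, and take tensor powers over $\Q(i)$ when we do so. Let $A=F(i)$ and $e_\pm=e_1\mp ie_2$. Then $V\otimes\Q(i)=Ae_+\oplus Ae_-$. A rotation $t\in T\subseteq A^\times$ multiplies $e_\pm$ by $t^{\pm1}$, and the reflection in the first axis exchanges $e_+$ and $e_-$. We get
\[ \Lambda^qV\otimes\Q(i)=\bigoplus_{a+b=q}\Lambda^aA\otimes\Lambda^bA. \]
We view $\Lambda^aA$ as the alternating tensors in $A^{\otimes a}$. It is a module over the ring $\Gamma$ of symmetric tensors.

\begin{proposition}\label{rotation}
The homology $H_*(T;\Lambda^qV)$ vanishes for odd $q$. Furthermore, for $a\geq1$,
\begin{enumerate}[(i)]
\item $H_0(T;\Lambda^{2a}V)\otimes\Q(i)=\Lambda^aA\otimes_\Gamma\Lambda^aA$;
\item the determinant maps $H_p(T;\Lambda^2V)$ injectively to $H_p(T;F)=\Lambda^p_F(F\otimes_\Z T)$, with image $\Lambda^p_F\beta_F$; and
\item if $\trdeg_\Q F\leq1$, then $\nu$ induces an injection $H_p(T;\Lambda^{2a}V)\to H_p(T;\Lambda^{2a-2}V\otimes F)$.
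\end{enumerate}
\end{proposition}

\begin{proof}
The rotation $t=(3+4i)/5$ has infinite order, and acts on $\Lambda^aA\otimes\Lambda^bA$ by the scalar $t^{a-b}$. It also acts trivially on homology, so only the summand $a=b$ contributes. This summand is a module over $\Gamma\otimes\Gamma$, on which $t\in T$ acts by the unit $\tau(t)=t^{\otimes a}\otimes(t^{-1})^{\otimes a}$.

We pass to a finite level. Consider pairs $(F_0,T_0)$, where $F_0\subseteq F$ is a smooth finitely generated algebra and $T_0\subseteq SO_2(F_0)$ is a finitely generated subgroup. Define $A_0$ and $\Gamma_0$ from $F_0$ as above, and let $\fd$ be the ideal of the diagonal in $C=\Gamma_0\otimes\Gamma_0$. It contains $\tau(t)-1$ for every $t\in T_0$. We claim that these elements generate $\fd$ for a cofinal family of pairs.

To see this, let $u\in F_0$ and $P(s)=(1+isu)^{\otimes a}$. For $s\in\Q$ put $t=(1+isu)/(1-isu)$. After inverting $1+s^2u^2$, the element $\tau(t)-1$ is a unit multiple of
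\[ P(s)\otimes P(-s)-P(-s)\otimes P(s). \]
This is a polynomial in $s$ of degree at most $2a$. Its linear coefficient is $2i(\sigma(u)\otimes1-1\otimes\sigma(u))$, where $\sigma(u)=\sum_j1\otimes\cdots\otimes u\otimes\cdots\otimes1$, and this coefficient is a linear combination of the values at $s=0,\dots,2a$. Finitely many of the power sums $\sigma(u)$ generate the algebra $\Gamma_0$. We invert the corresponding elements $1+s^2u^2$, which only localizes $\Gamma_0$, and add the corresponding rotations to $T_0$. This proves the claim, and (i) follows by taking the colimit.

Now suppose that $a=1$ or $\dim F_0\leq1$. Then $\Gamma_0$ is smooth and $\Lambda^aA_0$ is projective over it, so $M=\Lambda^aA_0\otimes\Lambda^aA_0$ is projective over $C$. Write $T_0$ as the product of a finite group and $\Z^s$. Taking coinvariants of the finite group replaces $C$ by a direct factor containing the diagonal, and the homology of $\Z^s$ is computed by a Koszul complex. So Lemma~\ref{koszul} shows that
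\begin{equation}\label{reduce}
H_p(T_0;M)\to H_p(T_0;M/\fd M)
\end{equation}
is injective. When $a=1$, its image is the $p$th exterior power of the kernel of $A_0\otimes_\Z T_0\to\Omega^1_{A_0}$, $t\mapsto dt/t$. For $t=x+yi$ we have $dt/t=i(x\,dy-y\,dx)$, which gives (ii).

For (iii), apply $\nu$ a total of $a$ times. Up to a nonzero scalar, the composite $M\to A_0^{\otimes a}$ is the multiplication of alternating tensors. It factors through $M/\fd M=\Lambda^aA_0\otimes_{\Gamma_0}\Lambda^aA_0$. This projective $\Gamma_0$-module injects into $A_0^{\otimes a}$, as one checks at the generic points of $\operatorname{Spec}\Gamma_0$. The group $T_0$ acts trivially on both modules, so the injection persists on homology. Together with \eqref{reduce}, this shows that the composite is injective on homology. Hence so is its first factor $\nu$.
\end{proof}

\begin{corollary}\label{area}
The determinant gives $H_0(SO_2(F);\Lambda^2F^2)\cong F$, and $H_0(O_2;\Lambda^2F^2)=0$.
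\end{corollary}

\begin{proof}
Take $p=0$ in (ii), and note that a reflection negates the determinant.
\end{proof}

\section{The K\"ahler invariant}

In this section we construct $\kappa$ and prove Theorems~\ref{thmA} and~\ref{thmB}. The idea is to differentiate the coordinates of a vector. This does not commute with rotations, but the error disappears after alternating with the determinant.

\subsection{The construction}
\begin{construction}
For $v\in V$, let $dv\in V\otimes_F\Omega^1_F$ be its coordinatewise differential. Give $V\otimes_F\Omega^1_F$ the alternating $F$-bilinear pairing
\[ \langle v\otimes\omega,\,v'\otimes\omega'\rangle=\langle v,v'\rangle\,\omega\wedge\omega'\in\Omega^2_F. \]
Two-forms commute, so for even $m$ we may define
\[ \kappa(v_1\wedge\cdots\wedge v_{n+m})=\sum_{|S|=m}\epsilon(S)\,\det(v_{S^c})\,\Pf\bigl(\langle dv_i,dv_j\rangle\bigr)_{i,j\in S}\in\Omega^m_F. \]
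\end{construction}

\begin{lemma}
For $g\in O_n$ and $x\in\Lambda^{n+m}V$, we have $\kappa(gx)=\det(g)\kappa(x)$.
\end{lemma}

\begin{proof}
We have $d(gv)=g(dv+\vartheta v)$, where $\vartheta=g^{-1}dg$ is an $F$-linear map $V\to V\otimes_F\Omega^1_F$. The pairing is $O_n$-invariant. So $\det(g)\kappa(gx)$ is given by the formula for $\kappa(x)$, with each $dv_i$ replaced by $dv_i+\vartheta v_i$. Write this formula as an alternation over the symmetric group $\Sigma_{n+m}$, and expand the Pfaffian multilinearly. Each term containing $\vartheta$ is $F$-linear in at least $n+1$ of its arguments. Its alternation vanishes because $\Lambda^{n+1}_FV=0$.
\end{proof}

By Proposition~\ref{top}, $\kappa$ is therefore defined on $K_m(\cE^n_F)^{(n+m)}$. We extend it by zero on the other weights.

\subsection{The top weight in degree two}
\begin{proposition}\label{omega2}
For $n\geq2$, the map $\kappa\colon K_2(\cE^n_F)^{(n+2)}\to\Omega^2_F$ is an isomorphism.
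\end{proposition}

\begin{proof}
First let $n=2$ and extend scalars to $\Q(i)$. Put $L=\Lambda^2A$, so that $A\otimes A=\Gamma\oplus L$. By Proposition~\ref{rotation}(i), the $T$-coinvariants of $\Lambda^4V$ are $L\otimes_\Gamma L$. The reflection exchanges the two factors, so the twisted $O_2$-coinvariants are $\Lambda^2_\Gamma L$.

For $x,y,z,w\in L$, the element $(xy)\cdot z\wedge w$ is symmetric in $x,y,z$ and in $x,y,w$. It is also alternating in $z,w$, so it is zero. Hence the ideal $L^2\subseteq\Gamma$ annihilates $\Lambda^2_\Gamma L$. The kernel of the multiplication $A\otimes A\to A$ is generated by $L$, so it equals $L^2\oplus L$, and its square is $L^2\oplus L^3$. Thus $\Gamma/L^2=A$ and $L/L^3=\Omega^1_A$, and we obtain an isomorphism
\[ \Lambda^2_\Gamma L\cong\Omega^2_A,\qquad (f_1\wedge f_2)\wedge(g_1\wedge g_2)\mapsto(f_1\,df_2-f_2\,df_1)\wedge(g_1\,dg_2-g_2\,dg_1). \]
We have $\langle e_\pm,e_\pm\rangle=0$, $\langle e_+,e_-\rangle=2$ and $\det(e_+,e_-)=2i$. So $\kappa(f_1e_+\wedge f_2e_+\wedge g_1e_-\wedge g_2e_-)$ is $\pm4i$ times the same form. This proves the case $n=2$.

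For general $n$, decompose $\Lambda^{n+2}V$ into the summands $\bigotimes_j\Lambda^{a_j}(Fe_j)$. The coordinate reflections kill a summand in the twisted coinvariants unless every $a_j$ is odd. After permuting coordinates we are left with $(a_j)=(3,1,\dots,1)$. By Corollary~\ref{area}, applied in the plane of $e_2$ and $e_j$, we may replace $fe_2\wedge ge_j$ by $fge_2\wedge e_j$ for each $j\geq3$. So the map $x\mapsto x\wedge e_3\wedge\cdots\wedge e_n$ is a surjection $K_2(\cE^2_F)^{(4)}\to K_2(\cE^n_F)^{(n+2)}$. It commutes with $\kappa$, so the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The argument works over any $F$. For $n\geq2$, the space $\Lambda^2V$ is spanned by the second exterior powers of the coordinate planes. So $H_0(O_n;\Lambda^2V)=0$ by Corollary~\ref{area}. By Proposition~\ref{top}, the map \eqref{dsj} vanishes on $K_2(\cE^n_F)^{(n+2)}$, and Proposition~\ref{omega2} gives (i).

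For (ii), consider the class
\[ x=(e_1\wedge f_1e_1\wedge f_2e_1)\wedge(ge_2\wedge gg_1e_2\wedge\cdots\wedge gg_{m-2}e_2)\wedge e_3\wedge\cdots\wedge e_n. \]
Then $\nu(x)$ lies in $(\Lambda^2(Fe_1)\wedge\Lambda^{m-2}(Fe_2))\otimes F$. It vanishes in the $O_n$-coinvariants, by Corollary~\ref{area} applied in the plane of $e_1$ and $e_3$. So $x$ is in the kernel of \eqref{dsj}.

The Pfaffians in $\kappa(x)$ are block diagonal. Let $\omega(u_0,\dots,u_s)=\sum_j(-1)^ju_j\,du_0\wedge\cdots\widehat{du_j}\cdots\wedge du_s$. Up to a nonzero integer, $\kappa(x)$ is
\[ \omega(1,f_1,f_2)\wedge\omega(g,gg_1,\dots,gg_{m-2})=g^{m-1}\,df_1\wedge df_2\wedge dg_1\wedge\cdots\wedge dg_{m-2}. \]
The powers $g^{m-1}$ span $F$ over $\Q$, so these forms span $\Omega^m_F$.
\end{proof}

For instance, if $x,y\in\R$ are algebraically independent, then $e_1\wedge xe_1\wedge ye_1\wedge e_2$ is a nonzero class in $K_2(\cE^2)$ on which \eqref{dsj} vanishes.

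\subsection{The plane}
\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $n=2$ and take the $G$-hyperhomology of $D_\bullet\otimes\Q^t$. The stabilizer of a line, or of a point on a line, contains a central reflection that acts by $-1$. So these flags contribute nothing. The points contribute $H_*(O_2;\Q^t)$, which is the weight-zero summand of $H_*(G;\Q^t)$. Hence $e$ identifies $K_m(\cE^2_F)$ with the positive-weight part of $H_{m+2}(G;\Q^t)$. The Hochschild--Serre spectral sequence degenerates for weight reasons, giving the known formula
\[ K_m(\cE^2_F)\cong\bigoplus_{q\geq1}H_{m+2-q}\bigl(O_2;(\Lambda^qV)^t\bigr). \]
By Lemma~\ref{cap} and the multiplicativity of the spectral sequence, the volume is given on the $q$th summand, up to sign, by
\[ \nu_*\colon H_p\bigl(O_2;(\Lambda^qV)^t\bigr)\to H_p(O_2;\Lambda^{q-2}V\otimes F). \]
This is a retract of the same map on the homology of $T$. By Proposition~\ref{rotation}, the odd weights vanish, and the volume is injective when $\trdeg_\Q F\leq1$.

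For $m=2$ only the weights $2$ and $4$ occur. Reflections act trivially on $H_2(T;F)$. So by Proposition~\ref{rotation}(ii), the volume maps the weight-two part isomorphically onto $\Lambda^2_F\beta_F$. We saw above that \eqref{dsj} vanishes on the weight-four part, and that $\kappa$ identifies this part with $\Omega^2_F$. This gives the isomorphism. Finally, $\Omega^2_F\neq0$ when $\trdeg_\Q F\geq2$.
\end{proof}

\section{The Hadwiger invariant in degree one}

In this section we prove Theorem~\ref{thmC}. By Proposition~\ref{hadkernel}, it is enough to bound the range of $s$ in which $h^s(\ker\nu)$ is nonzero. We first prove such a bound for Schur functors, and then resolve $\ker\nu$ by Schur functors.

\subsection{Regular functors}
\begin{definition}
Let $\Phi$ be a functor from finite-dimensional $F$-vector spaces and all linear maps to $\Q$-vector spaces. We call $\Phi$ \emph{$r$-regular} if $h^s(\Phi;V)=0$ for all $s>r$ and all $V$.
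\end{definition}

Let $P_j(U)=\Q[U^j]$ be the free vector space on the set $U^j$.

\begin{lemma}\label{regular}
If $\Phi$ has a left resolution whose $i$th term is $(r+i)$-regular, then $\Phi$ is $r$-regular. Conversely, every $r$-regular functor has a left resolution whose $i$th term is a sum of functors $P_j$ with $j\leq r+i$. The functor $P_j$ is $j$-regular.
\end{lemma}

\begin{proof}
The first claim follows from the hyperhomology spectral sequence, in which $h^{s+i}$ of the $i$th term contributes to $h^s(\Phi)$. For the last claim, decompose $P_j$ according to the span of a tuple. By (c), $h^s(P_j;V)=0$ unless $s=\dim V\leq j$.

If $\Phi$ is $r$-regular, then by (a) it is generated in dimensions at most $r$. So it is a quotient of a sum of functors $P_j$ with $j\leq r$. The kernel is $(r+1)$-regular by the long exact sequence, and we iterate.
\end{proof}

\begin{proposition}\label{schur}
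If the partition $\mu$ has at most $r$ parts, then the Schur functor $U\mapsto S_\mu U$, formed over $\Q$, is $r$-regular.
\end{proposition}

\begin{proof}
Since $P_j\otimes P_{j'}=P_{j+j'}$, Lemma~\ref{regular} shows that the tensor product of an $r$-regular and an $r'$-regular functor is $(r+r')$-regular. The functor $S_\mu$ is a summand of $S^{\mu_1}\otimes\cdots\otimes S^{\mu_r}$. So it is enough to show that $S^b$ is $1$-regular for $b\geq1$. We may also assume that $F=\Q$. Indeed, a resolution by functors $P_j$ over $\Q$ extends by filtered colimits to all $\Q$-vector spaces, and so gives such a resolution over $F$.

We show by induction on $n=\dim V$ that $h^s(S^b;V)=0$ for all $s\neq1$ and $b\geq1$. The case $s=0$ follows from (b), and this settles $n\leq1$. For $n\geq2$ write $V=W\oplus\Q$. We remove hyperplanes as in the usual proof of the Solomon--Tits theorem. Those that do not contain the line $\Q$ are the graphs $H_\phi$ of the functionals $\phi\in W^*$.

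Let $C'\subseteq C_\bullet(\Phi;V)$ be the subcomplex of flags that contain no $H_\phi$. The quotient is a shift of $\bigoplus_\phi C_\bullet(\Phi;H_\phi)$. On the remaining proper subspaces, $U\mapsto U+\Q$ is left adjoint to the inclusion of those that contain $\Q$. It therefore induces a quasi-isomorphism $C'\to C_\bullet(\Phi(-\oplus\Q);W)$. We get an exact sequence
\[ \bigoplus_\phi h^{s-1}(\Phi;W)\to h^{s-1}(\Phi(-\oplus\Q);W)\to h^s(\Phi;V)\to\bigoplus_\phi h^s(\Phi;W), \]
whose first map is induced, up to sign, by the maps $(1,\phi)\colon U\to U\oplus\Q$.

Take $\Phi=S^b$. Then $\Phi(U\oplus\Q)=\bigoplus_{a=0}^bS^{b-a}U$, and the constant summand is acyclic by (c). By induction, $h^s(S^b;V)=0$ for $s\geq3$, and $h^2(S^b;V)$ is the cokernel of
\[ \bigoplus_\phi h^1(S^b;W)\to\bigoplus_{a<b}h^1(S^{b-a};W),\qquad x_\phi\mapsto\bigl(\partial_\phi^ax_\phi/a!\bigr)_a. \]
Here $\partial_\phi$ is contraction with $\phi$. Rescaling $\phi$ separates the values of $a$, and the powers $\phi^a$ span $S^aW^*$. So it suffices to show that $W^*\otimes h^1(S^{c+1};W)\to h^1(S^c;W)$ is onto for $c\geq1$.

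For each $U\subseteq W$, the Koszul complex
\[ \cdots\to\Lambda^2W^*\otimes S^{c+2}U\to W^*\otimes S^{c+1}U\to S^cU\to0 \]
is exact. Indeed, after splitting $W^*\cong U^*\oplus U^\perp$, it is a sum of homogeneous parts of positive degree of the polynomial de Rham complex of $U^*$. By induction every term has $h^s=0$ for $s\neq1$. So the complex stays exact after applying $h^1$.
\end{proof}

\subsection{An arrangement of diagonals}
Let $A$ be a smooth finitely generated $\Q$-algebra, $q\geq3$, and $R=A^{\otimes q}$. Let $\fd_j\subseteq R$ be the ideal of the locus where all of the $q$ points except possibly the $j$th coincide, and let $N=\bigoplus_jR/\fd_j$. We index the irreducible representations of $\Sigma_q$ by partitions $\lambda$, with $(q)$ the trivial representation.

\begin{proposition}\label{resolution}
The ideal $I'=\ker(R\to N)$ has a $\Sigma_q$-equivariant left resolution by modules $R\otimes Y_i$, where every constituent $\lambda$ of the representation $Y_i$ satisfies $\lambda_1\leq q-2+i$.
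\end{proposition}

\begin{proof}
There is no condition for $i\geq2$. So we need two facts. First, $I'$ is generated by its isotypic components other than $(q)$ and $(q-1,1)$. Second, the kernel $Z$ of a resulting surjection $R\otimes Y_0\to I'$, with $Y_0$ finite-dimensional, is generated by its nontrivial isotypic components. To check these we extend scalars to $\C$. Let $W\subseteq\C^q$ be the sum-zero representation, which is $(q-1,1)$.

If either fact fails, then the module has a nonzero quotient with only the excluded constituents. We may take this quotient to be induced from an irreducible quotient of the fiber at a closed point $p$. The stabilizer of $p$ is a Young subgroup. A representation induced from an irreducible $\boxtimes_j\tau^j$ of this subgroup has a constituent with $\lambda_1=\max_j\tau^j_1$. So the only possibilities are a point with all coordinates equal, carrying $\C$ or $W$, and a point with exactly $q-1$ equal coordinates, carrying $\C$. For $Z$ the only possibility is a point of the first kind carrying $\C$.

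Near a point of the second kind, $I'$ is a single $\fd_j$. Its fiber is a sum of copies of the standard representation of $\Sigma_{q-1}$, so it has no invariants. At a point of the first kind, the fiber of $Z$ is an extension of a subrepresentation of $Y_0$ by $\Tor_1(I',\C)$. So it remains to prove that at such a point,
\begin{equation}\label{torclaim}
\Tor_1(R/I',\C)\text{ contains neither $\C$ nor $W$},\qquad\Tor_2(R/I',\C)^{\Sigma_q}=0.
\end{equation}

By completing and discarding the center of mass, we may replace $R$ by the graded ring $S=\Sym(E\otimes W)$, where $E$ is the cotangent space of $\operatorname{Spec}A$. Then $S/\fd_j=\Sym E$, via the $j$th coordinate $W\to\C$. Let $W_j$ be the kernel of this coordinate, and let $\bar S=S/I'$. We have $N=\Sym E\otimes\C^q$. The coordinatewise products of two or more elements of $W$ span $\C^q$, so the positive-degree parts fit into an exact sequence
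\[ 0\to\bar S_+\to N_+\to E\to0, \]
with $E$ in degree one. Write $\Tor_i(-)$ for $\Tor_i^S(-,\C)$, computed by the Koszul complex $\Lambda^*(E\otimes W)\otimes-$. The $j$th summand of $N_+$ has $\Tor$ equal to $\Lambda^*(E\otimes W_j)\otimes\Tor_*^{\Sym E}((\Sym E)_+,\C)$. So $\Tor_i(N_+)$ and $\Tor_i(E)$ are both concentrated in degree $i+1$. Since $I'$ contains no linear forms, it follows that for $i\geq1$ the group $\Tor_i(\bar S)$ lives in degrees $i+1$ and $i+2$. In degree $i+2$ it is a quotient of
\[ Q_i=\operatorname{coker}\bigl(\Tor_{i+1}(N_+)\to\Lambda^{i+1}(E\otimes W)\otimes E\bigr). \]

In degree two, $\Tor_1(\bar S)$ is the space $I'_2$ of quadrics in $I'$. We have $\Lambda^2W=(q-2,1,1)$ and $S^2W=\C^q\oplus(q-2,2)$, where the last summand is absent if $q=3$. So $I'_2$ contains neither $\C$ nor $W$. It follows that $\Tor_2(\bar S)_3\subseteq I'_2\otimes E\otimes W$ has no invariants.

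The image of $\Tor_2(N_+)$ contains $\Lambda^2E\otimes S^2W_j\otimes E$ for every $j$. The spaces $S^2W_j$ span $S^2W$, because no nonzero quadric vanishes on three distinct hyperplanes. So $Q_1$ is a quotient of $S^2E\otimes\Lambda^2W\otimes E$, and contains neither $\C$ nor $W$.

Finally, the invariant trilinear forms on $W$ are the multiples of the symmetric form $\gamma(w,w',w'')=\sum_jw_jw'_jw''_j$. So $\gamma$ identifies the coinvariants of $\Lambda^3(E\otimes W)\otimes E$ with $\Lambda^3E\otimes E$. Let $w=e_1-e_2\in W_q$ and $u=e_q-e_1$, so that $\gamma(w,w,u)=-1$. For $a,b,x,y\in E$, the element
\[ (a\otimes w)\wedge(b\otimes w)\wedge\bigl((x\otimes u)\otimes y-(y\otimes u)\otimes x\bigr) \]
is a Koszul cycle in the $q$th summand of $N_+$. Hence in the coinvariants of $Q_2$, the element $a\wedge b\wedge x\otimes y$ is symmetric in $x$ and $y$. It is also alternating in $a,b,x$, so it is zero. This proves \eqref{torclaim}.
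\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Fix $r\geq2$ and let $q=r+1$. Let $A\subseteq F$ be a smooth finitely generated subalgebra. To an equivariant $R$-module $M$ we assign the functor
\[ \Phi_M(U)=(U^{\otimes q}\otimes_RM\otimes\sgn)^{\Sigma_q} \]
on $F$-vector spaces. This is exact in $M$, because $U$ is flat over $A$. If $Y$ is the irreducible representation $\lambda$, then $\Phi_{R\otimes Y}$ is the Schur functor of the conjugate partition. It is $\lambda_1$-regular by Proposition~\ref{schur}. By Proposition~\ref{resolution} and Lemma~\ref{regular}, $\Phi_{I'}$ is $(r-1)$-regular.

The map $\Phi_R\to\Phi_N$ is, up to a nonzero scalar, the shuffle map $\Lambda^{r+1}U\to U\otimes\Lambda^r_AU$. Its colimit over $A$ is $\nu$. So $\ker\nu$ is $(r-1)$-regular, and $h^r(\Lambda^{r+1})$ injects into $h^r(\operatorname{im}\nu)$. By (b), the latter injects into $h^r(\Lambda^1\otimes\Lambda^r_F)$. We conclude by Proposition~\ref{hadkernel}.
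\end{proof}

\section{The Hadwiger invariant and alternating polynomials}

In this section we prove Theorem~\ref{thmD}. For a commutative $\Q$-algebra $A$ we again write $R=A^{\otimes q}$, and think of its elements as functions of $q$ points $p_1,\dots,p_q$. Let $I\subseteq R$ be the ideal of functions that vanish whenever $p_i=p_j$ for some $i\neq j$. Let $J\subseteq I$ be the ideal generated by the \emph{alternants} $\Delta(f_1,\dots,f_q)=\det(f_i(p_j))$. For $a+b=q$, a superscript $(a,b)$ denotes the functions that are alternating in the first $a$ points and in the last $b$ points.

\subsection{The kernel in the plane}
\begin{proposition}\label{dictionary}
For $A=F$ and $q=m+2$, the kernel of \eqref{had} on $K_m(\cT^2_F)$ is $\bigoplus_{a+b=q}I^{(a,b)}/J^{(a,b)}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{hadkernel}, the kernel is $\ker\nu/\sum_L\Lambda^qL$, where $L$ ranges over lines. We have
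\[ \Lambda^qF^2=\bigoplus_{a+b=q}\Lambda^a(Fe_1)\otimes\Lambda^b(Fe_2)\cong\bigoplus_{a+b=q}R^{(a,b)}. \]
Here we include $\Lambda^qF^2$ into $(F^2)^{\otimes q}$ by alternation, and take the coefficient of $e_1^{\otimes a}\otimes e_2^{\otimes b}$. Both $\ker\nu$ and $\sum_L\Lambda^qL$ are stable under rational diagonal matrices, so they respect this decomposition.

For $a,b\geq1$, the map $\nu$ on $R^{(a,b)}$ is a nonzero multiple of restriction to $p_a=p_{a+1}$. So its kernel is $I^{(a,b)}$, and this also holds if $a=0$ or $b=0$. If $v=(u,w)$, then the $(a,b)$-component of $f_1v\wedge\cdots\wedge f_qv$ is
\begin{equation}\label{line}
\Delta(f_1,\dots,f_q)\cdot(u^{\otimes a}\otimes w^{\otimes b}).
\end{equation}
The tensors $u^{\otimes a}\otimes w^{\otimes b}$ span the $\Sigma_a\times\Sigma_b$-invariants of $R$. By averaging, the elements \eqref{line} span $J^{(a,b)}$.
\end{proof}

\begin{proposition}\label{positive}
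Let $A$ be smooth and finitely generated. Then $I^{(a,b)}=J^{(a,b)}$ if $\dim A\leq2$ or if $\min(a,b)\leq2$.
\end{proposition}

\begin{proof}
Haiman proved that $I=J$ for $A=\C[x,y]$ and all $q$ \cite[Corollary 3.8.3]{Hai}. The same equality is elementary for $\C[x]$ and for products of copies of $\C$. For a general $A$, we can check it after extending scalars to $\C$ and completing at each closed point $(p_1,\dots,p_q)$. The completions of $I$ and $J$ depend only on which $p_i$ coincide and on the completed local rings at these points. For $I$ this holds because completion commutes with finite intersections. For $J$ it holds because $A$ is dense in the product of its completions at finitely many distinct points. This proves the case $\dim A\leq2$.

Now suppose that $b\leq2$. The case $b=0$ is clear. Otherwise, let $C=A^{\otimes b}$ be the ring of functions of the last $b$ points, and view $f\in I^{(a,b)}$ as an element of $\Lambda^a_C(C\otimes A)$. Evaluation at the last $b$ points gives linear forms $\iota_j\colon C\otimes A\to C$, and the contractions $\iota_jf$ vanish. The image of $\iota_b\cdots\iota_1$ on $\Lambda^q_C(C\otimes A)$ consists of $C$-linear combinations of alternants, so it lies in $J$. Since $\iota_1(1)=1$, every $g$ with $\iota_1g=0$ equals $\iota_1(1\wedge g)$. This settles $b=1$.

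For $b=2$, the element $f$ lies in $\Lambda^a_CN$, where $N=\ker\iota_1$ is a free direct summand of $C\otimes A$. The image $\iota_2(N)$ is the ideal $\fd$ of the diagonal in $A\otimes A$. Since $f$ is alternating in the last two points, it vanishes modulo $\fd$. By Lemma~\ref{koszul}, $f=\iota_2g$ with $g\in\Lambda^{a+1}_CN$. Therefore $f=\iota_2\iota_1(1\wedge g)\in J$.
\end{proof}

\subsection{Six points in three-space}
Now let $A=\Q[x,y,z]$ and $\fm=(x,y,z)$. We call an element of $R$ \emph{translation invariant} if it is unchanged when all $q$ points are moved by the same vector. Let $[ijkl]$ be the alternant $\Delta(1,x,y,z)$ evaluated at $p_i,p_j,p_k,p_l$. It is translation invariant and has degree three. We use one of the classical invariants of six points in projective three-space,
\[ \Theta=[1425]\,[1436]\,[2536]. \]

\begin{lemma}\label{six}
For every $a\geq3$ there is a homogeneous translation invariant element $g\in I^{(a,3)}$ that is not in $J$. For $a=3$ there is a linear functional $\lambda$ on $(A/\fm^3)^{\otimes6}$ that kills the image of $J$ and has $\lambda(g)\neq0$.
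\end{lemma}

\begin{proof}
Any two of the six indices occur together in some bracket, so $\Theta\in I$. The polynomial $\Theta$ has degree nine, and degree at most two in each point. It is fixed by the transpositions $(14)$, $(25)$ and $(36)$.

Let $g$ be the projection of $\Theta$ to $R^{(3,3)}$. Set $p_i=(s_i,0,0)$ for $i\leq3$ and $p_j=(0,t_j,1)$ for $j\geq4$. On this locus $\Theta$ is $\pm\prod_{i<i'}(s_i-s_{i'})\prod_{j<j'}(t_j-t_{j'})$, which is already alternating in each triple. So $g\neq0$.

Give $R$ the inner product in which the monomials are orthonormal, and let $\lambda=\langle\Theta,-\rangle$. This factors through $(A/\fm^3)^{\otimes6}$, and $\lambda(g)=\langle g,g\rangle>0$. The ideal $J$ is spanned by products $\Delta h$, where $\Delta$ is the alternant of six distinct monomials and $h$ is a monomial. We have $\deg\Delta\geq0+1+1+1+2+2=7$. So if $\deg(\Delta h)=9$, then $h$ involves at most two of the points, and it is fixed by one of the three transpositions. This transposition fixes $\Theta$ and negates $\Delta h$. Hence $\lambda(J)=0$.

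To increase $a$, start from $g\in I^{(a,3)}\setminus J$ and let $q=a+3$. Choose $k>\deg g$ and put
\[ g'=\sum_{j=0}^a(-1)^j\,g(p_0,\dots,\widehat{p_j},\dots,p_q)\prod_{i\neq j}(x_j-x_i)^k. \]
This is a homogeneous translation invariant element of $I^{(a+1,3)}$. Only the term $j=0$ has degree as large as $kq$ in $p_0$, so the coefficient of $x_0^{kq}$ in $g'$ is $g$. By Laplace expansion, every coefficient in $p_0$ of an element of $J$ again lies in $J$. So $g'\notin J$.
\end{proof}

\subsection{The counterexample in every dimension}
\begin{proof}[Proof of Theorem~\ref{thmD}]
If $m\leq3$ then $a+b\leq5$, so $\min(a,b)\leq2$. The ``if'' direction of (i) therefore follows from Propositions~\ref{dictionary} and~\ref{positive} by taking a colimit. The ``only if'' direction is the case $n=2$ of (ii).

For (ii), choose algebraically independent $x,y,z\in F$. Extend them to a transcendence basis, and let $\partial_x,\partial_y,\partial_z$ be the resulting commuting derivations of $F$. Taylor expansion is a ring homomorphism
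\[ \phi=\exp(X\partial_x+Y\partial_y+Z\partial_z)\colon F\to B=F[[X,Y,Z]], \]
which sends $f(x,y,z)$ to $f(x+X,y+Y,z+Z)$. For a monomial ideal $\fa\subseteq A$, write $B/\fa$ for the quotient by the same monomials in $X,Y,Z$.

We choose an integer $q$, an element $g\in I^{(q-3,3)}$ as in Lemma~\ref{six}, monomial ideals $\fa_j\subseteq\fa$ of finite colength, and a functional $\lambda$ on $(A/\fa)^{\otimes q}$ that kills the image of $J$ but not $g$.
\begin{itemize}
\item If $n=2$, take $q=m+2\geq6$ and $\fa=\fm^{\deg g+1}$. The functional exists because $g$ and $J$ are homogeneous.
\item If $n\geq3$, take $q=6$ and $\fa=\fa_3=\cdots=\fa_{n-1}=\fm^3$, which has colength $10$. Let $\fa_n\subseteq\fm^3$ have colength $m-9n+24\geq10$.
\end{itemize}
Put $V'=(B/\fa)^2$ and $V''=\bigoplus_{j=3}^nB/\fa_j$. In both cases $q+\dim_FV''=n+m$. Applying $\phi$ to each coordinate gives an additive map $V\to V'\oplus V''$. We define
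\[ \psi\colon\Lambda^{n+m}V\to\Lambda^{n+m}_F(V'\oplus V'')\to\Lambda^q_FV'\otimes_F{\det}_FV''\to F, \]
where the last map trivializes ${\det}_FV''$, takes the $(q-3,3)$-component, and applies $\lambda$.

We claim that $\psi$ kills $\Lambda^{n+m}H$ for every hyperplane $H$. Let $\bar H\subseteq V'\oplus V''$ be the $B$-submodule generated by the image of $H$. If $H$ contains $F^2$, then $\bar H\to V''$ is not onto, as one sees modulo $(X,Y,Z)$, and the claim follows. Otherwise $H$ has a basis $v,\,e_3+v_3,\dots,e_n+v_n$ with $v,v_j\in F^2$. Then $\bar H\to V''$ is onto. Since $\fa_j\subseteq\fa$, its kernel is $\bar L=B\cdot\phi(v)\subseteq V'$. So the image of $\Lambda^{n+m}_F\bar H$ in $\Lambda^q_FV'\otimes_F{\det}_FV''$ is $\Lambda^q_F\bar L\otimes_F{\det}_FV''$. By the formula \eqref{line}, the $(q-3,3)$-component of $\Lambda^q_F\bar L$ lies in the image of $F\otimes J$. So $\lambda$ kills it, proving the claim.

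Now view $g$ as an element of $\Lambda^qF^2$, and let $\eta$ be the wedge of the vectors $\mu e_j$, for $3\leq j\leq n$ and all monomials $\mu\notin\fa_j$. A nonzero determinant in $\nu(g\wedge\eta)$ must take exactly two vectors from $g$. Since $\nu(g)=0$, it follows that $\nu(g\wedge\eta)=0$. On the other hand, $\phi$ sends $g$ to the same polynomial in $X,Y,Z$, by translation invariance. It sends $\eta$ to a generator of ${\det}_FV''$, because it is unitriangular on monomials. So $\psi(g\wedge\eta)\neq0$.

Thus $g\wedge\eta$ is a nonzero element of $\ker\nu/\sum_H\Lambda^{n+m}H$. By Proposition~\ref{hadkernel}, it is a nonzero class in $K_m(\cT^n_F)$ on which \eqref{had} vanishes.
\end{proof}

\end{document}
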